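# A single wind switch gives the most stable traveling front in a reaction-diffusion model of fire propagation

Claude

*Autonomous unpublished manuscript*

## Abstract

A bistable equation for the temperature of a fuel bed has a continuum of stable traveling fronts when the wind jumps between two values in the frame of the fire. Chandrasekhar, Jones, Barker and Linn proposed selecting the front whose perturbations decay fastest. From a computation, they concluded that its wind switch lies ahead of the fireline.

We show that the switch need not be assumed. Among all measurable winds with values in a given interval, and at every front speed, a single convergent switch gives the largest linear decay rate. It is the only optimizer unless the rate has reached the bound set by the essential spectrum. For an explicit range of fuel loads that includes the computed example, we prove that the preferred switch is never behind the fireline, whatever its strength. For weak switches the preferred front is unique and its switch is strictly ahead. Beyond a finite strength the selection degenerates.

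## 1. Introduction

A fire draws in the air around it, so the wind near a fireline varies across the front [1]. Reaction-diffusion models such as those of [2] and [3] are simple enough that the effect of wind on a front can be studied rigorously. We ask which wind makes a front most resistant to perturbation, and where that wind sits relative to the fire.

Our starting point is the work of Chandrasekhar, Jones, Barker and Linn [4], who let the wind jump from a value $\alpha$ to a value $\beta$. They showed that fronts exist for an interval of speeds and are stable when $\alpha>\beta$. They called a front *spectrally preferred* if it minimizes the largest eigenvalue of the linearization. For one set of parameters they found this front numerically and concluded that its switch is ahead of the fireline.

Related work has mostly addressed other questions. The phase plane comparison that we use goes back to Fife and McLeod [5]. Blocking of bistable fronts by a variable drift is studied in [6] and [7], and traveling profiles of least control cost in [8]. Hamel, Nadirashvili and Russ [9] optimized a principal Dirichlet eigenvalue over bounded drifts and found optimal drifts of maximal size. In their linear problem the drift does not affect the potential, whereas here it changes the front and hence the potential. Concavity of a traveling wave's slope as a function of its height is used for monostable equations in [10]. We need a similar property for an eigenfunction.

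We obtain three main results.

- The single switch is optimal among all winds with values in $[\beta,\alpha]$, monotone or not. This holds for every bistable fuel load, every switch strength and every speed (Proposition 3).
- Under explicit conditions, a preferred switch is never behind the fireline, and under a further condition it is strictly ahead (Proposition 4). These conditions do not come from a perturbation argument.
- The preferred front is unique for weak switches and is not unique for strong ones (Proposition 5).

The proofs rest on one observation. When temperature is the independent variable, the wind enters the linearized operator only through the slope of the front. We prove that the principal eigenfunction is concave in this variable. It then serves as a comparison function for every less steep front.

## 2. The model

Following [4], we consider

$$u_t=u_{xx}-wu_x+f(u),\qquad f(u)=v^*e^{-1/u}-lu\quad(u>0),$$

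with $f(u)=-lu$ for $u\le0$. Here $v^*$ is the fuel load and $l>0$ is the rate of heat loss. We write $F(u)=\int_0^uf$.

We assume $v^*/l>e$, which is the bistable range. Then $f$ has zeros $0<u_1<1<u_2$, is negative on $(0,u_1)$, and is positive on $(u_1,u_2)$. At a positive zero $f'=l(1/u-1)$, so

$$f'(0)=-l,\qquad f'(u_1)>0,\qquad \mu_e:=-f'(u_2)\in(0,l).$$

For $u>0$,

$$f''=v^*e^{-1/u}\,\frac{1-2u}{u^4},\qquad f'''=v^*e^{-1/u}\,\frac{1-6u+6u^2}{u^6}.\tag{1}$$

Thus $f$ is convex below $1/2$ and concave above it. It attains its maximum at a point $u_*\in(1,u_2)$, and $f'>0$ on $[u_1,u_*)$.

Given $0<\mu\le\mu_e$, we put $g=f'+\mu$. Within $(0,u_2)$, this function is positive exactly on an interval $(\xi_1,\xi_2)$, where

$$0<\xi_1<\min\{u_1,\tfrac12\},\qquad u_*<\xi_2\le u_2 .$$

We have $\xi_2=u_2$ only when $\mu=\mu_e$.

## 3. Traveling wave solutions

Let $z=x-ct$, and let the wind $w$ be a bounded measurable function of $z$. Put $a=c-w$ and $A(z)=\int_0^za$. A *front* is a solution of

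$$U''+aU'+f(U)=0,\qquad U'>0,\qquad U(-\infty)=0,\quad U(+\infty)=u_2 .$$

Unburned fuel lies to the left, so "ahead" means smaller $z$. As in [4], the *fireline* is where $U'$ is largest.

### 3.1 Solutions in phase space

Define the slope $s$ by $s(U)=U'$. It vanishes at $0$ and $u_2$. Regarding $a$ as a function of $u$, we have

$$s'=-a-f/s.\tag{2}$$

Let $s,\tilde s$ be positive solutions of (2) with coefficients $a,\tilde a$, both vanishing at the same endpoint $\bar u\in\{0,u_2\}$. Their difference satisfies a linear equation whose integrating factor $\exp(-\int_{u_1}^uf/(s\tilde s))$ is at most $1$. Hence

$$\tilde s(u)-s(u)=\int_{\bar u}^u(a-\tilde a)(\eta)\,\exp\Big(\int_\eta^u\frac{f}{s\tilde s}\Big)\,d\eta.\tag{3}$$

### 3.2 Stability

The linearization on $L^2(\mathbb R)$ and its *decay rate* are

$$\mathcal Lp=p''+ap'+f'(U)p,\qquad \Lambda[w,U]=-\sup\operatorname{Re}\operatorname{spec}\mathcal L .$$

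For every $C^2$ function $P$ on $(0,u_2)$, the chain rule gives

$$\mathcal L[P(U)]=\big(s^2P''-fP'+f'P\big)(U).\tag{4}$$

The wind enters the right side only through $s$.

**Lemma 1.** *We have $\Lambda[w,U]\le\mu_e$. If $0<\mu\le\Lambda[w,U]$, then $\mathcal L\phi=-\mu\phi$ has a positive solution on $\mathbb R$ that is bounded near $-\infty$.*

*Proof.* Increasingly wide bump functions moving to $+\infty$ form a Weyl sequence for $f'(u_2)$, because $a$ is bounded. This proves the first claim.

Suppose a nontrivial solution had two zeros. On a larger interval the principal Dirichlet eigenvalue would be some $-\mu'>-\mu$. By the comparison principle, its eigenfunction $\psi\ge0$, extended by zero, would satisfy $e^{t\mathcal L}\psi\ge e^{-\mu't}\psi$. The growth bound of an analytic semigroup equals its spectral bound [11], so $\Lambda[w,U]\le\mu'<\mu$. This is a contradiction.

There are therefore solutions $\phi_k$ with $\phi_k(-k)=0$ and $\phi_k(0)=1$, positive on $(-k,\infty)$. A subsequence converges to a positive solution. Since $(e^A\phi_k')'=-e^Ag(U)\phi_k$, each $\phi_k$ increases while $U<\xi_1$. So the limit is bounded near $-\infty$. ∎

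## 4. Constant wind

For $w=0$ there is a unique speed $\hat c$ with a front $\hat U$, which is unique up to translation [5]. We write $\hat s$ for its slope. Since $\hat c\int\hat s\,du=-F(u_2)$, we have $\hat c<0$ exactly when $F(u_2)>0$. This fails when $v^*/l$ is close to $e$, so we state $\hat c<0$ as a hypothesis where it is needed. A constant wind shifts the speed and leaves a zero eigenvalue.

For a front, define

$$\sigma=U''/U',\qquad \rho=e^A(U')^2,\qquad b=\rho'/\rho=a+2\sigma .$$

Where $a$ is constant,

$$\sigma'=-\sigma^2-a\sigma-f'(U),\qquad(\rho\sigma')'=-\rho f''(U)U'.\tag{5}$$

If $a$ is constant near an end of the line, then $\rho$ and $\rho\sigma'$ decay exponentially there. The sign of $f''$ now gives two facts.

**(C1)** If $a$ is constant on $(-\infty,0)$, then $\sigma'$ starts negative and changes sign at most once on that half-line. If $\sigma'(z_0)\le0$ for some $z_0\le 0$, then $\sigma'<0$ on $(-\infty,z_0)$.

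**(C2)** If $a$ is constant on $(0,\infty)$, then $\sigma'<0$ at every $z>0$ with $U(z)\ge1/2$.

For $\hat U$, the same reasoning gives $\sigma'<0$ everywhere.

## 5. Solutions in phase space with a spatially dependent wind

Fix $\alpha>\beta$. We call $w$ *admissible* if it is measurable and $\beta\le w\le\alpha$. The *switch* is the wind equal to $\alpha$ for $z<0$ and to $\beta$ for $z>0$. Set

$$\delta=\alpha-\beta,\qquad a_-=c-\alpha,\qquad a_+=c-\beta,\qquad I=(\hat c+\beta,\ \hat c+\alpha).$$

Thus $c\in I$ means $a_-<\hat c<a_+$.

### 5.1 The steepest front

Existence for the switch was shown in [4]. We repeat the construction because we need an extremal property of the resulting front.

**Proposition 1.** *For each $c\in I$ the switch has exactly one front $U_c$. Its slope $S=S_c$ satisfies $S\ge\hat s$. Any front for an admissible nonconstant wind has a speed $c\in I$ and satisfies $s\le S_c$.*

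*Proof.* Let $s^-$ be the unstable manifold of $(0,0)$ for the constant coefficient $a_-$. Let $s^+$ be the stable manifold of $(u_2,0)$ for $a_+$. By (3), both lie above $\hat s$ on $(0,u_2)$. Uniqueness of $\hat c$ gives $s^-(u_2)>0$ and $s^+(0)>0$, so the curves meet. At any intersection $(s^--s^+)'=\delta>0$, so they meet exactly once, at $u=\theta$. This gives $U_c$, with

$$U_c(0)=\theta,\qquad S=\min\{s^-,s^+\}.$$

Now let $w$ be admissible. If $c\notin I$, then $a-\hat c$ has one sign. Applying (3) from both endpoints gives $s\le\hat s\le s$, so $w$ is constant. If $c\in I$, then $a_-\le a\le a_+$, and (3) gives $s\le s^-$ and $s\le s^+$. ∎

The intersection is transversal. By the stable manifold theorem, $\theta$ and $U_c\in L^\infty(\mathbb R)$ depend smoothly on $c$.

### 5.2 Stability properties of the switch

Write $\Lambda(c)$ for the decay rate of $U=U_c$. The essential spectrum lies in $\operatorname{Re}\lambda\le-\mu_e$ [11]. To the right of that line, the two spatial exponents at $\pm\infty$ have real parts of opposite signs and sum to $-a_\pm$. A solution of $\mathcal Lp=\lambda p$ therefore decays exactly when $e^Ap$ decays, and exactly when $e^{A/2}p\in L^2$.

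The substitution $\phi=e^{A/2}p$ makes the problem self-adjoint. We obtain $\Lambda(c)=\min\{\mu(c),\mu_e\}$, where

$$\mu(c)=\inf_{\|\phi\|_2=1}\Big\{\int\big(\phi'^2+(\tfrac14a^2-f'(U))\phi^2\big)\,dz+\tfrac\delta2\phi(0)^2\Big\}.\tag{6}$$

In particular $\Lambda$ is continuous. Where $\mu=\mu(c)<\mu_e$, the number $-\mu$ is a simple isolated eigenvalue with a positive eigenfunction $p$, and both depend smoothly on $c$ [12]. We write

$$p=P(U),\qquad q=\frac p{U'},\qquad m=\frac{p'}p,\qquad n=\frac{q'}q=m-\sigma,\qquad \Phi=e^Ap^2=\rho q^2 .$$

The functions $m$ and $\sigma$ are bounded, and $p$, $e^Ap$ and $\Phi$ decay exponentially. At $z=0$, $\sigma$ jumps by $-\delta$ and $n$ jumps by $\delta$.

On each half-line $(\rho q')'=-\mu\rho q$. Hence

$$\rho q'=-\mu\int_{-\infty}^z\rho q\quad(z<0),\qquad \rho q'=\mu\int_z^\infty\rho q\quad(z>0),\qquad \mu\int_{\mathbb R}\rho q=\delta\rho(0)q(0).\tag{7}$$

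The last identity gives $\Lambda(c)>0$, recovering the stability result of [4]. The other two show that $n<0$ for $z<0$ and $n>0$ for $z>0$.

We also need an upper bound. Regard $j=e^AU'$ as a function of $u$. Then $j'=-fj/S^2$, so $j$ is largest at $u_1$. Since $S\ge\hat s$, we have $j(u)\ge j(u_1)\exp(-\int_{u_1}^uf/\hat s^2)$. Taking $\phi$ proportional to $e^{A/2}U'$ in (6) gives

$$\Lambda(c)\le\frac{\delta\rho(0)}{\int\rho\,dz}=\frac{\delta S(\theta)j(\theta)}{\int j\,du}\le C\delta S(\theta),\tag{8}$$

where $C$ depends only on $f$.

As $c$ approaches an endpoint of $I$, one of $s^\pm$ converges locally to $\hat s$. Then $\theta$ tends to $0$ or $u_2$, and $S(\theta)\to0$. Thus $\Lambda$ attains a maximum $\Lambda^*$ in $I$. We call the maximizing speeds and their fronts *preferred*.

## 6. The most stable wind configuration

We first prove a property of the reaction term.

**Lemma 2.** *Let $0<\mu<\mu_e$ and $\chi=ff''+\mu g$. On each of $(0,u_1)$ and $(u_1,u_2)$, the function $\chi/f$ is first positive and then negative.*

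*Proof.* Put $x=u(1-u)$. By (1), $\mu f'''<(f'')^2$ on the interval where $x\ge1/6$. Outside that interval $f'''>0$ and

$$\frac{(f'')^2}{f'''}=v^*\,\frac{e^{-1/u}}{u^2}\cdot\frac{1-4x}{1-6x}.$$

Both variable factors increase in $u$ to the left of the interval and decrease to its right. Thus $\{u>0:\mu f'''<(f'')^2\}$ is an interval.

Since $\chi'=gf''+ff'''$, we have

$$\big(e^{-f'/\mu}\chi\big)'=\mu^{-1}e^{-f'/\mu}\,f\,\big(\mu f'''-(f'')^2\big).$$

So on $(0,u_1)$ the function $e^{-f'/\mu}\chi$ falls, rises and falls, where some stages may be absent. On $(u_1,u_2)$ it rises, falls and rises. At zeros of $f$ we have $\chi=\mu g$, so $\chi(0)<0$, $\chi(u_1)>0$ and $\chi(u_2)<0$. Hence $\chi$ changes sign exactly once in each interval, in the required direction. ∎

**Proposition 2.** *If $\mu=\Lambda(c)<\mu_e$, then $P''<0$ on $(0,u_2)$.*

*Proof.* By (4), $P$ is $C^2$ and

$$W:=-S^2P''=gP-fP'.$$

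Let $V=jW$, which tends to zero at both endpoints. Since $W'=f''P+\mu P'+fW/S^2$,

$$V'=j\,(f''P+\mu P'),\qquad fV'+\mu V=j\chi P.\tag{9}$$

The identity $(e^Ap')'=-e^Ag(U)p$ shows that $P'>0$ on $(0,\xi_1]$ and $P'<0$ on $[\xi_2,u_2)$. Also $f''>0$ on the first interval and $f''<0$ on the second. The first equation in (9) therefore gives $V>0$ on both. Moreover $V(u_1)>0$, because $W(u_1)=g(u_1)P(u_1)$.

On each of $[\xi_1,u_1)$ and $(u_1,\xi_2]$, let $T$ be a primitive of $1/f$. The second equation in (9) becomes

$$(e^{\mu T}V)'=e^{\mu T}jP\,\chi/f .$$

By Lemma 2, $e^{\mu T}V$ first rises and then falls, with one stage possibly absent. It is positive near both ends of the interval, so it is positive throughout. ∎

We can now optimize over the wind.

**Proposition 3.** *Let $w$ be any admissible wind, and let $U$ be a front for $w$ with speed $c\in I$. Then*

$$\Lambda[w,U]\le\Lambda(c).$$

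*If $\Lambda(c)<\mu_e$, equality holds only when $w$ is almost everywhere a translate of the switch and $U$ is the same translate of $U_c$. Consequently $\Lambda^*$ is the largest decay rate over all admissible winds, all speeds and all fronts.*

*Proof.* If $\Lambda(c)=\mu_e$, the inequality follows from Lemma 1. Suppose then that $\mu=\Lambda(c)<\mu_e$ and $\Lambda[w,U]\ge\mu$. Let $\mathcal L$ and $A$ refer to $(w,U)$, and let $\phi$ be the positive solution from Lemma 1.

Put $\psi=P(U)$, where $P$ is the eigenfunction belonging to the switch. By (4) and Propositions 1 and 2,

$$(\mathcal L+\mu)\psi=\big((s^2-S^2)P''\big)(U)\ge0.\tag{10}$$

So the Wronskian $\mathcal W=e^A(\psi'\phi-\psi\phi')$ is nondecreasing.

Near both ends $g(U)<0$, so $e^A\phi'$ is increasing there. Near $+\infty$ we have $\psi'<0$, and $-e^A\phi'$ is bounded above by a constant $C'$. Hence $\mathcal W\le C'\psi\to0$. Near $-\infty$ we have $\psi'>0$, and $e^A\phi'$ is bounded above. Hence $\mathcal W\ge-C'\psi\to0$.

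It follows that $\mathcal W\equiv0$, so equality holds in (10). Since $P''<0$, we get $s=S$, and (2) identifies the wind as a translate of the switch.

Finally, speeds outside $I$ occur only for constant winds, whose decay rate is not positive. ∎

## 7. Stability as a selection mechanism for the position of the switch

The next result locates the switch of a preferred front.

**Proposition 4.** *Assume $\hat c<0$, and let $U_c$ be any preferred front.*

*(a) Suppose $v^*/l\ge3.7$ with $\delta$ arbitrary, or suppose $\delta\le|\hat c|$. Then $U_c''>0$ on $(-\infty,0)$ and $U_c''(0-)>0$. Thus the switch is at or ahead of the fireline.*

*(b) Suppose $\delta\le|\hat c|/3$ and $\Lambda^*<\mu_e$. Then also $U_c''(0+)>0$. Thus the switch is strictly ahead of the fireline.*

We will show that $\Lambda'(c)<0$ whenever these conclusions fail. Throughout this section $a_-<\hat c<0$. When we work on $(-\infty,0]$, values at $0$ are left limits.

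### 7.1 The derivative of the decay rate

Define $R(z)=\int_{-\infty}^z\rho$ for $z<0$ and $R(z)=\int_z^\infty\rho$ for $z>0$. Put

$$H=R/\rho,\qquad y=P'(U)=qm .$$

The function $H$ is bounded. By Proposition 2, $y'<0$ when $\Lambda(c)<\mu_e$.

**Lemma 3.** *If $\Lambda(c)<\mu_e$, then*

$$\Lambda'(c)\int_{\mathbb R}\Phi=2(J_+-J_-),\qquad J_\pm=\int_{\{\pm z>0\}}Rq\,(-y')\,dz .$$

*Proof.* Use tildes for a nearby speed $\tilde c$. By (4),

$$\mathcal L[\tilde P(U)]=\big(-\tilde\mu\tilde P+(1-S^2/\tilde S^2)\tilde W\big)(U).$$

Formula (3), together with $S,\tilde S\ge\hat s$, gives $|\tilde S/S-1|\le C|\tilde c-c|$ uniformly in $u$. Multiplying by $e^Ap$ and integrating, we obtain

$$(\tilde\mu-\mu)\int e^Ap\,\tilde P(U)\,dz=\int e^Ap\,\big((1-S^2/\tilde S^2)\tilde W\big)(U)\,dz .$$

The boundary terms vanish because $e^Ap$ decays. The functions $\tilde P$ and $\tilde W=\tilde g\tilde P-f\tilde P'$ are uniformly bounded and converge pointwise to $P$ and $W$.

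By (3), $\partial_cS=-j^{-1}\int_0^uj$ for $u<\theta$ and $\partial_cS=j^{-1}\int_u^{u_2}j$ for $u>\theta$. That is,

$$\partial_cS/S=-H\quad(z<0),\qquad\partial_cS/S=H\quad(z>0).\tag{11}$$

Divide by $\tilde c-c$, apply dominated convergence, and use $e^Ap\,W(U)=\rho q(-y')$. ∎

Both integrals can be compared with one half of a value of $\Phi$.

**Lemma 4.** *Let $\Lambda(c)<\mu_e$.*

*(i) If $z_0\le0$, $\sigma'(z_0)\le0$ and $b(z_0)\le0$, then $J_->\frac12\Phi(z_0)$.*

*(ii) If $\theta>u_1$, $m(0)+a_+\le0$ and $m(0)+a_+/2\le0$, then $J_+\le\frac12\Phi(0)$.*

*Proof of (i).* All integrals are over $(-\infty,z_0)$. Put $N=-n>0$ and $B=HN$.

We first show that $B$ is nondecreasing. By (C1), $b'\le0$ on this half-line. So $H(z)=\int_0^\infty\rho(z-t)/\rho(z)\,dt$ is nondecreasing. The Riccati equation $N'=N^2-bN+\mu$ gives $(\Phi N')'=-b'N\Phi\ge0$. Since $\Phi N'\to0$ at $-\infty$, $N$ is nondecreasing too.

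Integration by parts gives

$$J_-\ge\int Rq(-y')=-(H\Phi m)(z_0)+\int(1-B)\Phi m .$$

From $\Phi'=(a_-+2m)\Phi$ and $\Phi=R'q^2$ we have

$$\int\Phi m=\tfrac12\Phi(z_0)-\tfrac{a_-}2\int\Phi,\qquad\int\Phi=(H\Phi)(z_0)+2\int B\Phi .$$

Substituting, and using $m+a_-/2=b/2-N$, we get

$$J_-\ge\Phi(z_0)\big[\tfrac12+B-\tfrac12Hb\big](z_0)-\int B\Phi\,(m+a_-).\tag{12}$$

The function $p'+a_-p$ has derivative $-g(U)p$. It rises from zero while $U<\xi_1$ and falls while $\xi_1<U<\xi_2$. It is negative when $U\ge\xi_2$, because $p'<0$ there. So $m+a_-$ changes sign at most once, from positive to negative. Let $z_1$ be the point where it does, with $z_1=z_0$ if there is none. Since $B$ is nondecreasing,

$$\int B\Phi(m+a_-)\le B(z_1)\int\Phi(m+a_-)=B(z_1)\Big(\tfrac12\Phi(z_0)+\tfrac{a_-}2\int\Phi\Big)\le\tfrac12B(z_0)\Phi(z_0).$$

Now (12) gives $J_-\ge\frac12\Phi(z_0)(1+B(z_0))$. ∎

*Proof of (ii).* The same integrations by parts on $(0,\infty)$ give

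$$J_+=\Phi(0)\Big[\tfrac12+H(0+)\big(m(0)+\tfrac{a_+}2\big)\Big]+\int_0^\infty Hn\Phi\,(m+a_+).$$

Because $\theta>\xi_1$, the function $p'+a_+p$ falls while $U<\xi_2$ and then rises to zero. It starts nonpositive, so $m+a_+\le0$ on $(0,\infty)$. Since $n>0$ there, the claim follows. ∎

### 7.2 Strong switches

To verify the hypothesis of Lemma 4(ii) when $a_+>0$, we use two inequalities for the reaction term.

**Lemma 5.** *If $v^*/l\ge3.7$, then $u_*f(u_*)\le\frac72F(u_*)$ and $u_*f(u_*)\le2F(u_2)$. In particular $\hat c<0$.*

*Proof.* Let $r(u)=e^{-1/u}$, so that $l/v^*=r(u_*)/u_*^2$. Since $r(1.3)>0.4633$, we have $r(1.3)/1.3^2>1/3.7$. Hence $u_*>1.3$.

The first inequality is equivalent to $G(u_*)\ge0$, where

$$G(u)=\int_0^ur-\frac{4u+3}{14}\,r(u),\qquad G'(u)=r(u)\,\frac{10u^2-4u-3}{14u^2}.$$

Note that $G'>0$ for $u\ge1$. In terms of the exponential integral, $\int_0^ur=ur(u)-E_1(1/u)$. So $G(1.3)=\frac57r(1.3)-E_1(10/13)$. The first term exceeds $0.3309$. With Euler's constant $\gamma$ and $x=10/13$, the alternating series gives

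$$E_1(x)<-\gamma-\ln x+x-\frac{x^2}4+\frac{x^3}{18}-\frac{x^4}{96}+\frac{x^5}{600}<0.3286 .$$

Thus $G(u_*)>0$.

Next, $u_*e^{1/(3u_*)}>u_*+\frac13>\frac32$, which says that $f(\frac32u_*)>0$. Hence $u_2>\frac32u_*$. Concavity of $f$ on $[u_*,u_2]$ gives

$$F(u_2)\ge F(u_*)+\tfrac12f(u_*)(u_2-u_*)\ge(\tfrac27+\tfrac14)\,u_*f(u_*).\qquad∎$$

**Lemma 6.** *Suppose $\sigma$ vanishes in $(-\infty,0]$, and let $z_f$ be its first zero. Suppose also that $a_+\le0$ or $v^*/l\ge3.7$. Then $\Lambda(c)<\mu_e$, $\theta>u_1$, $m<0$ on $[z_f,\infty)$, and $m(0)+a_+\le0$.*

*Proof.* Put $\mu=\Lambda(c)$. If $\mu=\mu_e$, let $p$ be the positive solution from Lemma 1. It decays at $-\infty$ because $\mu<l$. In either case the first identity in (7) holds. So $q$ decreases on $z<0$, and

$$N=-n\ge\mu H\qquad(z\le0).\tag{13}$$

Let $u_f=U(z_f)$ and $S_f=S(u_f)$. Then $f(u_f)=|a_-|S_f>0$. At a zero of $\sigma$, (5) gives $\sigma'=-f'(U)$. It follows that $u_1<u_f\le u_*$ and that $S'\le0$ on $[u_f,\min\{\theta,u_*\}]$. In particular,

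$$S\le S_f\quad\text{on }[0,\min\{\theta,u_*\}].$$

We have $m(z_f)=-N(z_f)<0$. We claim that $P'<0$ and $P''<0$ on $[u_f,u_2)$. For $\mu<\mu_e$ this follows from Proposition 2. For $\mu=\mu_e$ we have $g>0$ on that interval, so $e^Ap'$ decreases and $W=gP-fP'>0$. Thus $m<0$ on $[z_f,\infty)$.

Suppose, for a contradiction, that $m(0)+a_+>0$. Then $a_+>0$, so Lemma 5 applies. We first show that

$$\mu\,(u_2-\theta)-f(\theta)=\int_\theta^{u_2}g\,du>0.\tag{14}$$

This is immediate if $\mu=\mu_e$. Otherwise, regarding $q$ as a function of $u$, we have

$$0<p'(0)+a_+p(0)=\int_\theta^{u_2}gq\,du .$$

Here $q$ is increasing, and $g$ is positive before $\xi_2$ and negative after it. So $\theta<\xi_2$, and the integral is at most $q(\xi_2)\int_\theta^{u_2}g$. This proves (14).

**Case 1: $\theta\le u_*$.** Let $E=|a_-|\int_0^\theta S\,du$. Then

$$E\le|a_-|S_f\theta=f(u_f)\theta\le u_*f(u_*)\le2F(u_2).$$

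Integrating $SS'=-aS-f$ over $(0,u_2)$ gives $a_+\int_\theta^{u_2}S=E-F(u_2)\le E/2$.

On $(\theta,u_2)$ we have $S'=-a_+-f/S<0$. The function $S$ is concave there. Where $f'\ge0$, this follows from $SS''=-f'+fS'/S$. Where $u\ge u_*$, it follows from (C2). Hence

$$a_+\le\frac{E}{S(\theta)(u_2-\theta)}.$$

On the other hand, $\sigma(0-)\le0$ gives $-m(0)\ge N(0-)$ and $f(\theta)\ge|a_-|S(\theta)$. Since $e^A\ge1$ for $z<0$, (13) and (14) yield

$$a_+>-m(0)\ge\mu H(0-)\ge\frac{\mu E}{|a_-|S(\theta)^2}>\frac{E}{S(\theta)(u_2-\theta)}.$$

This is a contradiction.

**Case 2: $\theta>u_*$.** Define $z_*<0$ by $U(z_*)=u_*$, and put $S_*=S(u_*)$. We first show that $|a_-|H(z_*)\ge1$.

Since $uf-F$ increases on $[u_1,u_*]$, Lemma 5 gives

$$\tfrac12S_f^2=|a_-|\int_0^{u_f}S-F(u_f)\le u_ff(u_f)-F(u_f)\le u_*f(u_*)-F(u_*)\le\tfrac52F(u_*).$$

Set $Y(u)=|a_-|S_f^{-2}\int_u^{u_*}S$ and $t=S_*^2/S_f^2\in(0,1]$. Then

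$$Y(0)=\frac{S_*^2/2+F(u_*)}{S_f^2}\ge\frac t2+\frac15 .$$

For $z<z_*$ we have $|a_-|(z_*-z)=|a_-|\int_{U(z)}^{u_*}du/S\ge Y(U(z))$. Therefore

$$|a_-|H(z_*)\ge\frac1{S_*^2}\int_0^{u_*}e^{Y}|a_-|S\,du=\frac{e^{Y(0)}-1}{t}\ge1 .$$

The last step uses $\ln(1+t)-t/2\le\ln2-\frac12<\frac15$.

Since $P$ is positive and concave on $[u_*,u_2)$, we have $-P'(u_*)/P(u_*)\le1/(u_2-u_*)$. Since $\sigma(z_*)\le0$, we have $N(z_*)\le-m(z_*)$ and $|a_-|S_*\le f(u_*)$. With (13), these give

$$\mu\le\frac{-m(z_*)}{H(z_*)}\le\frac{|a_-|S_*}{u_2-u_*}\le\frac{f(u_*)}{u_2-u_*}\le\frac{f(\theta)}{u_2-\theta}.$$

The last inequality is concavity of $f$. This contradicts (14).

We have shown that $m(0)+a_+\le0$. It remains to exclude $\mu=\mu_e$, in which case $g(U)>0$ for $z\ge0$. If $a_+\le0$, then $p$ is decreasing and concave on $(0,\infty)$. If $a_+>0$, then $p'+a_+p$ decreases strictly from a nonpositive value. In both cases $p'$ is eventually bounded above by a negative constant, which contradicts $p>0$. ∎

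### 7.3 Proof of Proposition 4

**Part (a).** If $\delta\le|\hat c|$, then $a_+<\hat c+\delta\le0$. So under either hypothesis, Lemma 6 applies if $\sigma$ vanishes in $(-\infty,0]$.

Suppose it does. Then $\Lambda(c)<\mu_e$, $m(0)<0$ and $m(0)+a_+\le0$, so Lemma 4(ii) applies. At the first zero $z_f$ we have $\sigma'\le0$ and $b=a_-<0$, so Lemma 4(i) applies too. Finally, $\Phi'/\Phi=a_-+2m<0$ on $[z_f,0)$. Hence

$$J_->\tfrac12\Phi(z_f)\ge\tfrac12\Phi(0)\ge J_+ .$$

Lemma 3 gives $\Lambda'(c)<0$, so $c$ is not preferred. Since $\sigma(-\infty)>0$, a preferred front has $\sigma>0$ on $(-\infty,0]$.

**Part (b).** Suppose $\sigma(0+)\le0$. Then $b(0-)\le a_-+2\delta<0$, while $b(-\infty)>0$. Let $z_0<0$ be the first zero of $b$, so that $\sigma'(z_0)\le0$. By (C1), $b\le0$ on $[z_0,0)$, and thus $\Phi'/\Phi=b+2n<0$ there. Lemma 4(i) gives $J_->\frac12\Phi(0)$.

On the other side, $a_+<\hat c+\delta\le-2\delta$ and

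$$m(0)=\sigma(0+)+n(0-)+\delta<\delta .$$

Also $f(\theta)=-(a_++\sigma(0+))S(\theta)>0$, so $\theta>u_1$. Lemma 4(ii) gives $J_+\le\frac12\Phi(0)$. Again $\Lambda'(c)<0$, a contradiction. ∎

### 7.4 Comparison with the computed example

The example in [4] has $v^*=0.1$ and $l=0.02688$. Here $v^*/l>3.72$, so Proposition 4(a) applies for every switch strength.

That paper measures position by $\mathbf d=u_{\rm switch}-u_{\rm fireline}$, reports $\mathbf d=0.58459$, and interprets this as a switch ahead of the fireline. The profile increases and the fire advances toward lower temperatures, so a switch ahead corresponds to $\mathbf d<0$. Proposition 4(a) gives $\mathbf d\le0$. It supports the physical conclusion of [4] in this weak form, but is incompatible with the reported sign.

## 8. Dependence on the strength of the switch

Adding the same constant to $\alpha$, $\beta$ and $c$ changes nothing, so $\Lambda^*=\Lambda^*(\delta)$. Define

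$$K=2\sqrt{f'(1/2)+\mu_e},\qquad\hat\rho(z)=\frac{e^{\hat cz}\hat U'(z)^2}{\int e^{\hat c\eta}\hat U'(\eta)^2\,d\eta}.$$

By §4, $(\log\hat\rho)''<0$. So $\hat\rho$ has a unique, nondegenerate maximum point $\zeta_0$, characterized by $\hat U''(\zeta_0)/\hat U'(\zeta_0)=-\hat c/2$.

**Proposition 5.**

*(a) For all sufficiently small $\delta$ the preferred speed is unique, and*

$$\Lambda^*=\delta\hat\rho(\zeta_0)+O(\delta^2),\qquad\theta=\hat U(\zeta_0)+O(\delta),\qquad c=\hat c+\beta+\delta\int_{-\infty}^{\zeta_0}\hat\rho+O(\delta^2).$$

*(b) There is $\delta_*\in(0,2K]$ such that $\Lambda^*$ is strictly increasing and below $\mu_e$ on $(0,\delta_*)$. For $\delta>\delta_*$ we have $\Lambda^*=\mu_e$, and the preferred speeds contain an interval.*

*(c) If $\delta\ge2K$, every $c\in[\beta+K,\alpha-K]$ is preferred and has its fireline exactly at the switch.*

*Proof of (a).* For $\delta\le1$, (3) bounds $S$ by the unstable manifold for the coefficient $\hat c-1$ and by the stable manifold for $\hat c+1$. So $S(\theta)$ is uniformly small when $\theta$ is near $0$ or $u_2$. By (8), there is a compact interval of values of $\theta$, independent of $\delta$, outside which $\Lambda\le\frac12\delta\hat\rho(\zeta_0)$. We enlarge it to contain $\hat U(\zeta_0)$ in its interior.

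On this interval, use $(\theta,\delta)$ as parameters and write $\theta=\hat U(\zeta)$. By (11) and the implicit function theorem, the equation $s^-(\theta)=s^+(\theta)$ determines $a_+$ smoothly up to $\delta=0$, with

$$a_+=\hat c+\delta\int_{-\infty}^\zeta\hat\rho+O(\delta^2).$$

At $\delta=0$ the problem (6) has the simple isolated eigenvalue $\mu=0$, with $q$ constant. So $\mu$ and $\mu/\delta$ are smooth in $(\theta,\delta)$. By the last identity in (7), $\mu/\delta=\hat\rho(\zeta)$ at $\delta=0$. Hence $\mu/\delta\to\hat\rho$ in $C^2$. The unique nondegenerate maximum persists and moves by $O(\delta)$, which gives the expansions.

*Proof of (c).* Formula (6) implies

$$\mu(c)\ge\tfrac14\min\{a_-^2,a_+^2\}-f'(1/2).$$

Applied to the constant wind front, this gives $|\hat c|<K$. So the stated speeds lie in $I$, and they satisfy $\mu(c)\ge\mu_e$.

By (5), $\sigma'=a^2/4-f'(U)>0$ wherever $\sigma=-a/2$. We have $\sigma>-a_-/2$ near $-\infty$ and $\sigma<-a_+/2$ near $+\infty$. These inequalities therefore persist up to $z=0$. Thus $U''>0$ for $z<0$ and $U''<0$ for $z>0$.

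*Proof of (b).* Let $\delta_*=\inf\{\delta:\Lambda^*(\delta)=\mu_e\}$. Parts (a) and (c) give $0<\delta_*\le2K$.

A switch remains admissible when the interval $[\beta,\alpha]$ is enlarged. By Proposition 3, $\Lambda^*$ is nondecreasing, and the equality case makes it strictly increasing on $(0,\delta_*)$.

For $\delta>\delta_*$, choose a front with rate $\mu_e$ for a strictly weaker switch, with coefficients $\tilde a_\pm$. The same profile is a front for an admissible wind at every speed $c$ with $[\tilde a_-,\tilde a_+]\subset[c-\alpha,c-\beta]$. These speeds form an interval, and Proposition 3 shows that all of them are preferred. ∎

Both restrictions in the description of the switch's position are real. If $\hat c>0$, then $\hat U''(\zeta_0)<0$, and part (a) puts a weak preferred switch on the hot side of the fireline. So Proposition 4 needs a sign condition on $\hat c$. Part (c) shows that "at or ahead" in Proposition 4(a) cannot be replaced by "strictly ahead".

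## 9. Conclusion

Spectral selection determines the shape of the wind as well as its position. Given only upper and lower bounds on the wind, the most stable monotone front is produced by one convergent switch. For advancing fires in the range of Proposition 4, that switch cannot trail the fireline. The mechanism picks a single front when the switch is weak. It stops distinguishing between fronts once the decay rate reaches the cooling rate $\mu_e$ of the hot state.

Two questions remain open. We have not proved uniqueness of the preferred speed for every $\delta<\delta_*$. We have also not located the preferred switch when $\hat c<0$, $v^*/l<3.7$ and $\delta>|\hat c|$ all hold. Propositions 1–3 and 5 are unaffected by the second restriction.

## References

[1] R. M. Nelson, B. W. Butler, D. R. Weise, Entrainment regimes and flame characteristics of wildland fires, Int. J. Wildland Fire 21 (2012) 127.

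[2] J. Mandel, L. S. Bennethum, J. D. Beezley, J. L. Coen, C. C. Douglas, M. Kim, A. Vodacek, A wildland fire model with data assimilation, Math. Comput. Simulation 79 (2008) 584–606.

[3] P. Babak, A. Bourlioux, T. Hillen, The effect of wind on the propagation of an idealized forest fire, SIAM J. Appl. Math. 70 (2009) 1364–1388.

[4] O. Chandrasekhar, C. K. R. T. Jones, B. Barker, R. Linn, The impact of a wind switch on the stability of traveling fronts in a reaction-diffusion model of fire propagation, arXiv:2410.19824.

[5] P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, Arch. Ration. Mech. Anal. 65 (1977) 335–361.

[6] S. Eberle, Front blocking versus propagation in the presence of a drift term in the direction of propagation, arXiv:1803.03102.

[7] G. Nadin, M. Strugarek, N. Vauchelet, Hindrances to bistable front propagation: application to Wolbachia invasion, arXiv:1701.05381.

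[8] S. Bianchini, C. Trifone, Traveling profiles and control cost for a PDE describing the evolution of invasive species, arXiv:2606.23979.

[9] F. Hamel, N. Nadirashvili, E. Russ, A Faber-Krahn inequality with drift, arXiv:math/0607585.

[10] J. An, C. Henderson, L. Ryzhik, Front location determines convergence rate to traveling waves, arXiv:2307.09523.

[11] D. Henry, Geometric Theory of Semilinear Parabolic Equations, Springer, 1981.

[12] T. Kato, Perturbation Theory for Linear Operators, second ed., Springer, 1976.
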